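\documentclass[12pt,reqno]{amsart}
\usepackage{amsfonts,amsthm,amsmath,amssymb}

\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\F{{\mathbb F}}
\def\Tr{{\mathrm{Tr}}}
\def\Norm{{\mathrm{Norm}}}
\def\Cay{{\mathrm{Cay}}}
\def\PG{{\mathrm{PG}}}
\newcommand{\ep}{\epsilon}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Three-class association schemes]{Three-class association schemes from cyclotomy: the exact range and new primitive families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Feng and Momihara fused the cyclotomic classes of order $q^2+q+1$, $q$ even, into three-class association schemes on $\F_{q^3}$, $\F_{q^6}$ and $\F_{q^9}$. We determine all prime powers $q$ and all $m$ for which their partition gives a scheme on $\F_{q^{3m}}$, and we prove a uniqueness theorem in characteristic two. We then extend the scheme on $\F_{q^6}$ to much larger families of primitive three-class schemes, some of which exist in odd characteristic.
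\end{abstract}
\maketitle

\section{Introduction}
Symmetric association schemes with three classes are the next objects in line after strongly regular graphs. They include the distance-regular graphs of diameter three \cite{BCN}, and they are surveyed by van Dam \cite{vD}. Primitive examples are easy to obtain by fusing an amorphic scheme, but then every relation is strongly regular. Primitive examples with a relation that is not strongly regular are much harder to find.

One source of them is cyclotomy. For $q$ even, Feng and Momihara \cite[Theorems 5 and 7]{FM} divided the cyclic group of order $q^2+q+1$ into three parts, according to the tangents, secants and passants of a conic. They proved that the corresponding unions of cyclotomic classes form a three-class scheme in $\F_{q^{3m}}$ for $m=1,2,3$, which is primitive for $m=2,3$. Momihara and Xiang \cite{MX} showed that the scheme with $m=2$ can be lifted along quadratic forms, at the cost of a fourth class. Feng, Momihara and Xiang \cite{FMX}, continuing the work of Schmidt and White \cite{SW} on two-valued Gauss periods, gave necessary conditions for Gauss periods to take three values, and found several families of examples. In another direction, van Dam, Koolen and Xiong \cite{DKX} recently used ovoids of $Q^+(7,q)$ to split one relation in the three-class scheme of the Brouwer--Pasechnik graph \cite{BP}.

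We ask how far the theorems of \cite{FM} extend, and we prove the following.
\begin{enumerate}
\item For an arbitrary prime power $q$, the partition of \cite{FM} gives a scheme in $\F_{q^{3m}}$ if and only if $m=1$, or $q$ is even and $m\le3$, or $q=2$ (Theorem~\ref{range}).
\item For $q$ even and $n\ge3$, we find all fields $\F_{q^{nm}}$ whose Gauss periods of order $(q^n-1)/(q-1)$ take three values (Theorem~\ref{three}). It follows that for $m\ge3$ the graph defined by the Singer difference set lies in no three-class scheme other than those in (1) (Corollary~\ref{unique}).
\item The case $m=2$ does extend. For $q$ even and every $k\ge1$ there are two primitive three-class schemes on $q^{6k}$ points, of elliptic and of hyperbolic type. The elliptic one is a fusion of a cyclotomic scheme, and for $k=1$ it is the dual of the scheme in \cite{FM} (Theorem~\ref{quad}).
\item The parameters of hyperbolic type belong to a family of primitive schemes on $q^{2nk}$ points, indexed by $q$, an odd $n\ge3$, $k\ge1$ and $1\le l\le q-1$. We construct these schemes whenever $q$ is even or $l=1$. For $n=3$ we also construct them whenever $q$ is prime or $q\not\equiv1\pmod 3$ (Theorem~\ref{gen}).
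\end{enumerate}

Section~\ref{sec:pre} collects what we need about schemes and Gauss sums. Section~\ref{sec:pow} studies the powers of the Singer difference set, and Section~\ref{sec:range} applies them to fusion schemes. The new families are constructed in Section~\ref{sec:new}, and their remaining parameters are given in the appendix.

\section{Preliminaries}\label{sec:pre}
All schemes in this paper are symmetric. Let $A_0=I,A_1,\dots,A_d$ be nonzero symmetric $(0,1)$-matrices whose sum is the all-one matrix $J$. They form a {\it $d$-class association scheme} if their span is closed under multiplication; this span is the {\it Bose--Mesner algebra}. The scheme is {\it primitive} if the graphs of $A_1,\dots,A_d$ are all connected. If the points form an abelian group and the $A_i$ are Cayley graphs, we speak of a {\it translation scheme} and identify the relations with their connection sets. For eigenmatrices and dual schemes, see \cite[Chapter 2]{BCN}. We use the principle behind the Bannai--Muzychuk criterion in the following form.

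\begin{lem}\label{crit}
Suppose that the $A_i$ have constant row sums. They form a scheme if and only if the orthogonal complement of the all-one vector is a direct sum of at most $d$ subspaces on each of which every $A_i$ acts as a scalar. In that case exactly $d$ nonzero subspaces occur.
\end{lem}
\noindent{\bf Proof:} Necessity is standard. Conversely, the $d+1$ independent matrices $A_i$ lie in the algebra spanned by the projections onto these subspaces and onto the all-one vector. This algebra has dimension at most $d+1$, so it is the span of the $A_i$. \qed
\medskip

Throughout, $q=p^s$ with $p$ prime, $n\ge3$ and $m\ge1$. We put
\[
E=\F_q,\quad F=\F_{q^n},\quad K=\F_{q^{nm}},\quad M=\frac{q^n-1}{q-1},\quad \Tr=\Tr_{F/E}.
\]
Let $\psi$ and $\psi_K$ be the canonical additive characters of $F$ and $K$, and let $g_F$ and $g_K$ denote their Gauss sums. Fix a $p$-adic valuation $v$ on the algebraic numbers with $v(p)=1$. Let $\varpi$ be the corresponding Teichm\"uller character of $F^*$, and put $\chi_j=\varpi^{-j}$. Write $s_p(j)$ for the sum of the base $p$ digits of $j$.

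\begin{thm}[{\cite[Chapter 11]{BEW}}]\label{classical}
\textup{(i) (Hasse--Davenport)} If $\chi$ is a nonprincipal character of $F^*$, then $g_K(\chi\circ\Norm_{K/F})=(-1)^{m-1}g_F(\chi)^m$.

\textup{(ii) (Stickelberger)} If $0<j<q^n-1$, then $v(g_F(\chi_j))=s_p(j)/(p-1)$.
\end{thm}

The cyclic group $G=F^*/E^*$ of order $M$ is the point set of $\PG(n-1,q)$. We identify a subset of $G$ with the sum of its elements in $\Z[G]$. For $X=\sum x_gg$ we put $X^{(r)}=\sum x_gg^r$. We write $X\sim Y$ if $X-Y$ is a rational multiple of $G$, that is, if $\chi(X)=\chi(Y)$ for all nonprincipal $\chi$. Let
\[
T=\{xE^*:\ x\in F^*,\ \Tr(x)=0\}
\]
be the Singer difference set. Its translates $gT$ are the hyperplanes, $|T|=M-q^{n-1}$, and $TT^{(-1)}\sim q^{n-2}$. Summing over the cosets of $E^*$ gives $g_F(\chi)=q\chi(T)$ for every nonprincipal character $\chi$ of $G$. Hence
\begin{equation}\label{val}
v(\chi_j(T))=\frac{s_p(j)}{p-1}-s\qquad\text{if } 0<j<q^n-1 \text{ and } q-1\mid j .
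\end{equation}
We shall also use the form $\langle X,Y\rangle=\sum_{\chi\ne1}\chi(X)\overline{\chi(Y)}$ on $\Q[G]$. It is multiplied by $q^{n-2}$ when both arguments are multiplied by $T$, or both by $T^{(-1)}$. By Parseval's identity, for $X\in\Q[G]$ and $A,B\subseteq G$,
\begin{equation}\label{pars}
\langle X,X\rangle=\sum_{\{g,h\}\subseteq G}(x_g-x_h)^2,\qquad \langle A,B\rangle=M|A\cap B|-|A||B|.
\end{equation}

For $A\subseteq G$ put
\[
R(A)=\{x\in K^*:\ \Norm_{K/F}(x)E^*\in A\},
\]
so that $R(A)=-R(A)$. The sets $R(\{g\})$ are the {\it cyclotomic classes} of order $M$ of $K$, and the numbers $\eta_g=\psi_K(R(\{g\}))$ are the {\it Gauss periods}.

\begin{lem}\label{fuse}
\textup{(i)} We have $\sum_g\eta_gg\sim(-1)^{m-1}q^mT^m$.

\textup{(ii)} For $y\in R(\{g\})$, the sum $\psi_K(yR(A))$ is $(-1)^{m-1}q^m$ times the coefficient of $g$ in $T^mA^{(-1)}$, plus a constant independent of $g$.

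\textup{(iii)} Let $A_1,A_2,A_3$ be a partition of $G$. Then $\{0\}$ and the sets $R(A_i)$ form a scheme if and only if $G$ has a partition into three sets on each of which $T^mA_1^{(-1)}$ and $T^mA_2^{(-1)}$ have constant coefficients.
\end{lem}
\noindent{\bf Proof:} A nonprincipal character $\chi$ maps $\sum\eta_gg$ to $g_K(\chi\circ\Norm_{K/F})$, so (i) follows from Theorem~\ref{classical} (i). Part (ii) holds because $\psi_K(yR(A))=\sum_{a\in A}\eta_{ga}$. These sums are the eigenvalues of $\Cay(K,R(A))$ on the nonprincipal additive characters. Since $A_3\sim-A_1-A_2$, Lemma~\ref{crit} gives (iii). \qed

\section{Powers of the Singer difference set}\label{sec:pow}
We first recall the partition of \cite{FM}, which goes back to \cite{ADJP} and makes sense for every $q$. Let $n=3$. Since $\Norm_{F/E}(x)\Tr(x^{-1})=\Tr(x^{q+1})$, the set $T^{(-1)}$ is a conic. The coefficient of $aE^*$ in $T^2$ is the number of points of this conic on the line $\Tr(ax)=0$.

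As $T$ is a planar difference set, an equation $xy=x'y'$ with $x,y,x',y'\in T$ forces $\{x,y\}=\{x',y'\}$. So every coefficient of $T^2$ is $1$, $2$ or $0$, and the conic is nondegenerate. Let $T_1$, $T_2$, $T_3$ be the sets on which the coefficient is $1$, $2$, $0$ respectively. Then
\begin{equation}\label{conic}
\begin{gathered}
T^2=T_1+2T_2,\qquad T_1=T^{(2)},\\
|T_1|=q+1,\qquad |T_2|=\tfrac12q(q+1),\qquad |T_3|=\tfrac12q(q-1).
\end{gathered}
\end{equation}

For $q$ even and any $n$, we have $T^{(2)}=T$, because $\Tr(x^2)=\Tr(x)^2$. In characteristic two, three values occur only in the following cases.

\begin{thm}\label{three}
Let $q$ be even, $n\ge3$ and $m\ge2$. The coefficients of $T^m$, or equivalently the Gauss periods of order $M$ of $\F_{q^{nm}}$, take at least three values. They take exactly three values if and only if $n=3$ and either $m=2$ or $q=2$.
\end{thm}

\noindent{\bf Proof of Theorem~\ref{three}:}
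We have $T^2\equiv T^{(2)}=T\pmod 2$, so $T^i\equiv T\pmod2$ for all $i\ge1$. Suppose that $T^m$ has at most three distinct coefficients. They are odd on $T$ and even off $T$, so
\begin{equation}\label{TY}
T^m\sim aT+bY,\qquad a\text{ odd},\quad b\text{ even}.
\end{equation}
Here $Y$ is contained in $T$ or in $G\setminus T$, and we may choose it to contain at most half of that set. In particular $|Y|\le q^{n-1}/2$.

Take $j=(q-2)+\frac q2\,q+\frac q2\,q^2$. Then $q-1$ divides $j$ and $s_2(j)=s+1$, so $t=\chi_j(T)$ has valuation $1$ by \eqref{val}. Hence $b\chi_j(Y)=t^m-at$ has valuation $1$. This shows that $Y\ne\emptyset$ and $b\equiv2\pmod4$. In particular, fewer than three values are impossible.

Put $z_g=|Y\cap gT|$, so that $\sum z_gg=YT^{(-1)}$. Multiplying \eqref{TY} by $T^{(-1)}$ gives
\begin{equation}\label{YT}
bYT^{(-1)}\sim q^{n-2}(T^{m-1}-a).
\end{equation}
The coefficients of $T^{m-1}-a$ are odd exactly on the symmetric difference $\Delta$ of $T$ and $\{1\}$. Since $b/2$ is odd, we obtain:
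\begin{itemize}
\item[($*$)] every difference $z_g-z_h$ is a multiple of $q^{n-2}/2$, and it is an odd multiple if and only if exactly one of $g,h$ lies in $\Delta$.
\end{itemize}

{\it The case $n\ge4$.} By ($*$) and \eqref{pars},
\[
\tfrac14q^{2n-4}|\Delta|(M-|\Delta|)\le\langle YT^{(-1)},YT^{(-1)}\rangle=q^{n-2}|Y|(M-|Y|).
\]
Since $|Y|\le q^{n-1}/2$ and $|T|<q^{n-1}$, we have
\[
4|Y|(M-|Y|)\le q^{n-1}(q^{n-1}+2|T|)<3q^{2n-2}.
\]
Thus $|\Delta|(M-|\Delta|)<3q^n$. On the other hand $|\Delta|=|T|\pm1$ and $|T|\ge q^2+q+1\ge3q+1$. So $|\Delta|(M-|\Delta|)$ is at least $3q(q^{n-1}+1)$ or at least $(3q+2)(q^{n-1}-1)$. Both numbers exceed $3q^n$, a contradiction.

{\it The case $n=3$, $q\ge4$.} Here $\Tr(1)=1$, so $\Delta=T\cup\{1\}$ has $q+2$ elements. If $Y\subset T$, then some line meets $Y$ once and another line misses $Y$, contrary to ($*$). So $Y$ misses the line $T$. Therefore $z_1=0$, and $z_g\le q$ for all $g$. By ($*$), $z_g=q/2$ for $g\notin\Delta$, and $z_g\in\{0,q\}$ for $g\in T$. If $z_g=q$ for exactly $i$ elements $g\in T$, then
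\[
(q+1)|Y|=\sum_gz_g=\tfrac12q(q^2-1)+iq .
\]
Hence $q+1$ divides $i$, which means that $z_g$ is constant on $T$.

Now \eqref{YT} gives $T^{m-1}\sim\alpha+\beta T$ for integers $\alpha,\beta$, and $\beta$ is odd because $T^{m-1}\equiv T\pmod2$. If $m\ge3$, the equation $\alpha=\chi(T)^{m-1}-\beta\chi(T)$ shows that $v(\alpha)=v(\chi(T))$ for every nonprincipal $\chi$ with $v(\chi(T))>0$. But the valuation $1$ occurs, as we saw above. So does the valuation $s\ge2$, since $v(\chi_{q-1}(T))=0$ and $\chi_{q-1}(T)\chi_{q-1}^{-1}(T)=q$. This contradiction shows that $m=2$.

Conversely, let $n=3$. Then $T^2$ has three distinct coefficients by \eqref{conic}. If $q=2$, every $T^m$ is fixed by $g\mapsto g^2$, which has three orbits on the group $G$ of order $7$. \qed

\section{Three-Class Association Schemes in $\F_{q^{3m}}$}\label{sec:range}
\begin{thm}\label{range}
Let $q$ be any prime power, $n=3$ and $m\ge1$. The partition
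\[
R_0=\{0\},\quad R_1=R(T_1),\quad R_2=R(T_2),\quad R_3=R(T_3)
\]
of $\F_{q^{3m}}$ is an association scheme if and only if $m=1$, or $q$ is even and $m\le3$, or $q=2$.
\end{thm}

The existence for $q$ even and $m\le3$ is the result of \cite{FM}, and the case $m=1$ is classical. We include the short arguments.
\medskip

\noindent{\bf Proof of Theorem~\ref{range}:}
Let $m=1$. The group of $E$-linear maps preserving a nondegenerate conic contains the scalars, and it is transitive on the tangents, on the secants and on the passants \cite{Hir}. So $R_1,R_2,R_3$ are the orbits on $F^*$ of its adjoint group, and they form a scheme.

From now on let $m\ge2$, and put $Y_i=T^mT_i^{(-1)}$. By \eqref{conic},
\begin{equation}\label{Y12}
Y_1=T^mT^{(-2)},\qquad Y_1+2Y_2\sim q^2T^{m-2}.
\end{equation}
We apply Lemma~\ref{fuse} (iii).

{\it The case $q$ even.} Here $Y_1\sim qT^{m-1}$. For $m=2$, the coefficients of $Y_1$ and $Y_2$ are constant on $\{1\}$, on $T$ and on the rest of $G$. For $m=3$ they are constant on $T_1$, $T_2$ and $T_3$. If $q=2$, the sets $T_i$ are the orbits of $g\mapsto g^2$, so the same holds for every $m$. If $q\ge4$ and $m\ge4$, then $Y_1$ has at least four distinct coefficients by Theorem~\ref{three}, and there is no scheme.

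{\it The case $q$ odd.} Suppose that the coefficients of $Y_1$ and $Y_2$ are constant on each part of a partition $X_1,X_2,X_3$ of $G$. Then $Y_i\sim d_{i1}X_1+d_{i2}X_2$ for $i=1,2$, with integers $d_{ij}$. Put $\delta=\det(d_{ij})$. By \eqref{pars}, the Gram determinant of $X_1,X_2$ is $M|X_1||X_2||X_3|$, and that of $T_1^{(-1)},T_2^{(-1)}$ is $M|T_1||T_2||T_3|$. Computing the Gram determinant of $Y_1,Y_2$ in two ways gives
\begin{equation}\label{gram}
\delta^2|X_1||X_2||X_3|=q^{2m}|T_1||T_2||T_3|=\tfrac14q^{2m+2}(q+1)^2(q-1).
\end{equation}

We claim that $\delta$ divides $q^2$. First suppose that a prime $r\ne p$ divides $\delta$. Then $e_1Y_1+e_2Y_2$ is a multiple of $G$ modulo $r$, for some integers $e_1,e_2$ not both divisible by $r$. Multiplying by $(T^{(-1)})^m$ shows that the same is true of $q^m(e_1T_1^{(-1)}+e_2T_2^{(-1)})$. This is absurd, since its coefficients are $q^me_1$, $q^me_2$ and $0$. So $|\delta|$ is a power of $p$.

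Next, for any nonprincipal $\chi$ and $\chi'$, the number
\[
\chi(Y_1)\chi'(Y_2)-\chi'(Y_1)\chi(Y_2)
\]
is $\delta$ times an algebraic integer. By \eqref{Y12} it equals
\begin{equation}\label{minor}
\tfrac12q^2\bigl(\chi(T)\chi'(T)\bigr)^{m-2}\bigl(\chi(T)^2\chi^{-2}(T)-\chi'(T)^2\chi'^{-2}(T)\bigr).
\end{equation}
Take $\chi=\chi_{(q^2-1)/2}$ and $\chi'=\chi_{q-1}$, so that $\chi^{-2}=\chi_{q^3-q^2}$ and $\chi'^2=\chi_{2q-2}$. Each of these four indices has digit sum $s(p-1)$. By \eqref{val}, the numbers $\chi(T)$, $\chi'(T)$, $\chi^{-2}(T)$ and $\chi'^2(T)$ have valuation $0$. Hence $\chi'^{-2}(T)=q/\chi'^2(T)$ has positive valuation. So \eqref{minor} has valuation $2s$, and the claim follows.

Now \eqref{gram} yields
\[
|X_1||X_2||X_3|\ge\tfrac14q^{2m-2}(q+1)^2(q-1).
\]
If $m\ge3$, the right side exceeds $q^6/2$, while the left side is at most $(M/3)^3\le q^6/8$. If $m=2$, then $Y_1+2Y_2\sim q^2$ shows that one of the $X_i$ is $\{1\}$. The left side is then at most $\frac14q^2(q+1)^2$, which forces $q\le2$. Both cases are impossible. \qed
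\medskip

In characteristic two it does not help to change $n$, to change the other relations, or even to give up translation invariance.

\begin{cor}\label{unique}
Let $q$ be even, $n\ge3$ and $m\ge3$. Suppose that $\Cay(K,R(T))$ is a union of relations of an association scheme on $K$ with at most three classes. Then $n=3$, either $m=3$ or $q=2$, and the scheme is the one in Theorem~\ref{range}.
\end{cor}
\noindent{\bf Proof:} The graph has at most three eigenvalues on the orthogonal complement of the all-one vector. By Lemma~\ref{fuse} (ii), so few values are also taken by the coefficients of $T^mT^{(-1)}\sim q^{n-2}T^{m-1}$. Theorem~\ref{three} now gives the conditions on $n$, $m$ and $q$, and shows that there are exactly three such eigenvalues. So $I$, $J$ and the adjacency matrix generate an algebra of dimension four. This must be the Bose--Mesner algebra of the given scheme, and also of the scheme in Theorem~\ref{range}. \qed

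\section{New Primitive Association Schemes}\label{sec:new}
Let $u,w,\kappa$ be positive integers with $w\ge2$ and $u-\kappa w^2\ge4$, and let $\ep=\pm1$. We say that a three-class scheme on $u^2$ points has {\it type} $(u,w,\kappa,\ep)$ if its first eigenmatrix is given by Table~\ref{tab}. The dual of the scheme on $\F_{q^6}$ in \cite{FM} has type $(q^3,q,q-1,-1)$.

\begin{table}[ht]
\caption{\label{tab}The eigenvalues of a scheme of type $(u,w,\kappa,\ep)$}
\small
\begin{tabular}{|c|c|c|c|c|}\hline
 &$R_0$&$R_1$&$R_2$&$R_3$\\\hline
$V_0$&$1$&$(u-\ep)(u+\ep-\kappa w^2)$&$\kappa(u-\ep)$&$\kappa(w^2-1)(u-\ep)$\\\hline
$V_1$&$1$&$\ep\kappa w^2-1$&$-\ep\kappa$&$-\ep\kappa(w^2-1)$\\\hline
$V_+$&$1$&$\ep(\kappa w^2-u)-1$&$\ep(u/w-\kappa)$&$\ep(u-u/w-\kappa(w^2-1))$\\\hline
$V_-$&$1$&$\ep(\kappa w^2-u)-1$&$\ep(-u/w-\kappa)$&$\ep(u+u/w-\kappa(w^2-1))$\\\hline
\end{tabular}
\end{table}

\begin{lem}\label{type}
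Let $R_1,R_2,R_3$ partition the edges of the complete graph on $u^2$ points. Suppose that $R_2$ and $R_2\cup R_3$ are regular of valencies $\kappa(u-\ep)$ and $\kappa w^2(u-\ep)$. Suppose also that the orthogonal complement of the all-one vector is spanned by common eigenvectors of these two graphs, with pairs of eigenvalues among
\begin{equation}\label{pairs}
\ep(-\kappa,\,-\kappa w^2),\qquad \ep(\pm u/w-\kappa,\ u-\kappa w^2).
\end{equation}
Then the $R_i$ form a primitive scheme of type $(u,w,\kappa,\ep)$, and $R_2$ is not strongly regular.
\end{lem}
\noindent{\bf Proof:} All three valencies are positive. By Lemma~\ref{crit} we have a scheme, and all three pairs in \eqref{pairs} occur. This gives Table~\ref{tab}, in which $R_2$ has four distinct eigenvalues. Note that $u\ge8$, and put $\kappa'=\kappa(w^2-1)\ge3$. The valencies of $R_1,R_2,R_3$ are at least
\[
3(u-1),\qquad \kappa+u-2,\qquad \kappa'+3(u-2)
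\]
respectively. Their other eigenvalues are at most $u$, $\kappa+u/2$ and $\kappa'+3u/2$. So each valency is a simple eigenvalue, and the three graphs are connected. \qed

\subsection{Schemes from Quadratic Forms}
In this subsection $q$ is even and $F=\F_{q^3}$. Let $\Phi$ be a nondegenerate quadratic form on an $F$-space $V$ of dimension $2k$. Put $\ep=1$ if $\Phi$ is hyperbolic and $\ep=-1$ if it is elliptic. In the four-class lift of Momihara and Xiang \cite{MX}, the nonzero singular vectors of $\Phi$ form a relation of their own. The point of the next theorem is that they can be absorbed into another relation.

\begin{thm}\label{quad}
\textup{(i)} Take $R_0=\{0\}$ and
\begin{gather*}
R_1=\{x\ne0:\Tr(\Phi(x))=0\},\qquad R_2=\{x:\Phi(x)\in E^*\},\\
R_3=V\setminus(R_0\cup R_1\cup R_2).
\end{gather*}
This is a primitive translation scheme of type $(q^{3k},\,q,\,(q-1)q^{3k-3},\,\ep)$. The nontrivial classes of its dual are $R_1$ and the sets $\{x:\Phi(x)E^*\in T_i\}$, $i=2,3$.

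\textup{(ii)} For every $k\ge1$, the cyclotomic scheme of order $(q^{3k}-1)/(q-1)$ on $\F_{q^{6k}}$ has both schemes of \textup{(i)} with $\ep=-1$ as fusion schemes.
\end{thm}

\noindent{\bf Proof of Theorem~\ref{quad}:}
(i) Since $\Tr(1)=1$, the sets $R_1$ and $R_2$ are disjoint. Put $u=q^{3k}$ and $\kappa=(q-1)u/q^3$, and let $\mathcal B$ be the polar form of $\Phi$. Fix $a\in V$ and put $b=\Phi(a)$. For $c\in F^*$ we have $\sum_x\psi(c\Phi(x))=\ep u$ and
\[
c\Phi(x)+\mathcal B(a,x)=c\Phi(x+a/c)+b/c .
\]
So for any function $f(t)=\sum_{c\in F}f_c\psi(ct)$ on $F$,
\begin{equation}\label{lift}
\sum_{x\in V}f(\Phi(x))\psi(\mathcal B(a,x))=u^2f_0\,[a=0]+\ep u\sum_{c\in F^*}f_c\,\psi(b/c),
\end{equation}
where $[\,\cdot\,]$ is $1$ or $0$ according as the condition holds or not.

To treat $R_2\cup R_3$, take $f(t)=[\Tr(t)\ne0]$. Then $f_0=(q-1)/q$, $f_c=-1/q$ for $c\in E^*$, and $f_c=0$ otherwise. The last term of \eqref{lift} is $-\ep\kappa q^2$ if $\Tr(b)=0$. Otherwise it is $\ep u/q=\ep(u-\kappa q^2)$.

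To treat $R_2$, take $f(t)=[t\in E^*]$, so that $f_c=(q[\Tr(c)=0]-1)/q^3$. The last term of \eqref{lift} is
\[
\ep uq^{-3}\bigl(q\psi(bD)-\psi(bF^*)\bigr),\qquad D=\{c\in F^*:\Tr(c^{-1})=0\}.
\]
For $b\ne0$, let $\nu$ be the coefficient of $bE^*$ in $T^2$. Then $\psi(bD)=q\nu-(q+1)$, and the term equals $\ep((\nu-1)u/q-\kappa)$. For $b=0$ it equals
\[
\ep uq^{-3}\bigl(q(q^2-1)-(q^3-1)\bigr)=-\ep\kappa,
\]
which is the same value as for $\nu=1$.

Since $T_1=T$, we have $\nu=1$ exactly when $\Tr(b)=0$. Thus for $a\ne0$ we obtain the three pairs in \eqref{pairs} with $w=q$, according as $\Tr(b)=0$, $bE^*\in T_2$ or $bE^*\in T_3$. Taking $a=0$ gives the valencies $\kappa(u-\ep)$ and $\kappa q^2(u-\ep)$. Now apply Lemma~\ref{type}.

(ii) Let $V=\F_{u^2}$ and $\Phi(x)=\Tr_{\F_u/F}(x^{u+1})$. The polar form $\Tr_{V/F}(xy^u)$ is nondegenerate. We have $\sum_x\psi(\Phi(x))=1-(u+1)=-u$, so $\ep=-1$. If $y^{u+1}\in E^*$, then $\Phi(yx)=y^{u+1}\Phi(x)$, so multiplication by $y$ preserves every class of both schemes. These elements $y$ form the subgroup of index $(u-1)/(q-1)$ in $V^*$. \qed

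\subsection{Schemes in Arbitrary Characteristic}
Now let $q$ be any prime power, let $n\ge3$ be odd, and let $F=\F_{q^n}$. We use the alternating $E$-bilinear map
\[
\mu(y,y')=y^qy'-yy'^q,
\]
which is familiar from the work of Delsarte and Goethals \cite{DG}. For $z=y-y'\ne0$ we have $\mu(y,y')/z^{q+1}=y'/z-(y'/z)^q$, and so
\begin{equation}\label{mu}
\Tr\bigl(\mu(y,y')/z^{q+1}\bigr)=0 .
\end{equation}
Call a map $\theta:F\to F$ {\it admissible} if
\[
\Tr\left(\frac{\theta(y)-\theta(y')}{(y-y')^{q+1}}\right)\ne0\qquad\text{for all }y\ne y' .
\]
An {\it ovoid} of $Q^+(7,q)$ is a set of $q^3+1$ pairwise nonorthogonal singular points. Ovoids exist when $q$ is even or $q\not\equiv1\pmod3$, by Kantor \cite{Kan}, and when $q$ is prime, by Conway, Kleidman and Wilson \cite{CKW}.

\begin{lem}\label{adm}
If $q$ is even, then $\theta(y)=y^{q+1}$ is admissible. If $n=3$ and $Q^+(7,q)$ has an ovoid, then an admissible map exists.
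\end{lem}
\noindent{\bf Proof:} For $q$ even, $y^{q+1}-y'^{q+1}=(y-y')^{q+1}+\mu(y,y')$. By \eqref{mu}, the trace in question is $\Tr(1)=1$.

For $n=3$, use the hyperbolic form $x_0x_1+\Tr(xy^{q^2})$ in the variables $(x_0,x,y,x_1)\in E\oplus F\oplus F\oplus E$. We may assume that the ovoid contains $(0,0,0,1)$. Its other $q^3$ points then have the form $(1,x,y,-\Tr(xy^{q^2}))$, and any two of them satisfy $\Tr((x-x')(y-y')^{q^2})\ne0$. So each $y\in F$ occurs exactly once, and we may write $x=\theta(y)$. Since $z^{q^2}=\Norm_{F/E}(z)/z^{q+1}$, this map is admissible. \qed
\medskip

Fix $k\ge1$ and a subset $S\subseteq E^*$ of size $l\ge1$. Let $\theta$ be admissible; when $l=1$ we also allow $\theta=0$. Put
\[
\lambda(y,y')=\mu(y,y')+\theta(y)-\theta(y').
\]
The point set is $F^k\times F^k$. Given points $(\mathbf x,\mathbf y)$ and $(\mathbf x',\mathbf y')$ with $\mathbf y\ne\mathbf y'$, let $i$ be the first index with $y_i\ne y_i'$, and put
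\[
z=y_i-y_i',\qquad \mathbf v=(\mathbf y-\mathbf y')/z,\qquad \xi=\mathbf v\cdot(\mathbf x-\mathbf x').
\]
For $c\in S$ define graphs $A_c\subseteq B_c$, whose edges are among these pairs, by
\[
A_c:\ \xi=c\lambda(y_i,y_i'),\qquad\quad B_c:\ \Tr\bigl((\xi-c\lambda(y_i,y_i'))/z^{q+1}\bigr)=0 .
\]
Interchanging the two points changes the signs of $\xi$ and $\lambda$ and fixes $z^{q+1}$, so these relations are symmetric. By \eqref{mu} and admissibility, the graphs $B_c$ are pairwise edge-disjoint.

\begin{thm}\label{gen}
Let $R_2=\bigcup_{c\in S}A_c$ and $R_3=\bigcup_{c\in S}(B_c\setminus A_c)$, and let $R_1$ consist of all other pairs of distinct points. These relations form a primitive three-class scheme of type
\[
\bigl(q^{nk},\ q^{(n-1)/2},\ l\,q^{n(k-1)},\ +1\bigr).
\]
In particular, for odd $n\ge3$, $k\ge1$ and $1\le l\le q-1$, such a scheme exists in each of the following cases:
\begin{enumerate}
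\item[(a)] $q$ is even, and then it can be taken to be a translation scheme;
\item[(b)] $n=3$, and $q$ is prime or $q\not\equiv1\pmod3$;
\item[(c)] $l=1$.
\end{enumerate}
\end{thm}

\noindent{\bf Proof of Theorem~\ref{gen}:}
Put $u=q^{nk}$, $w=q^{(n-1)/2}$ and $\kappa=lu/q^n$. Then $\kappa w^2=lu/q$ and $u-\kappa w^2\ge q^{n-1}\ge4$. We denote a graph and its adjacency matrix by the same letter.

The relations depend on $\mathbf x$ and $\mathbf x'$ only through $\mathbf d=\mathbf x-\mathbf x'$. So for each $\mathbf a\in F^k$ they preserve the space of functions $\psi(-\mathbf a\cdot\mathbf x)f(\mathbf y)$. A graph acts on $f$ through the matrix whose $(\mathbf y,\mathbf y')$-entry is $\sum\psi(\mathbf a\cdot\mathbf d)$, summed over those $\mathbf d$ that give an edge. For $A_c$ and $B_c$ this entry vanishes unless $\mathbf y\ne\mathbf y'$ and $\mathbf a=a\mathbf v$ for some $a\in F$. In that case the entries are, respectively,
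\begin{equation}\label{entries}
\frac u{q^n}\,\psi(ac\lambda(y_i,y_i'))\qquad\text{and}\qquad \frac uq\,[az^{q+1}\in E]\,\psi(ac\lambda(y_i,y_i')).
\end{equation}

For $\mathbf a=0$, it follows that $R_2$ and $R_2\cup R_3$ act as $\kappa(J-I)$ and $\kappa w^2(J-I)$, where these matrices have order $u$. This gives the required valencies and the pair of eigenvalues $(-\kappa,-\kappa w^2)$.

Let $\mathbf a\ne0$. Write $\mathbf a=a\mathbf v$, where the first nonzero coordinate of $\mathbf v$ is $v_i=1$. The matrices are block diagonal, with one block for each coset of $F\mathbf v$. We identify such a coset with $F$ by the coordinate $y_i$. Put
\[
L=\{z\in F:\ az^{q+1}\in E\}.
\]
Since $n$ is odd, $M\equiv1\pmod{q+1}$, and so $L$ is an $E$-space of dimension one. For $c\in E^*$, the radical of the alternating form $\Tr(ac\mu(y,y'))$ consists of the $y$ with $a^qy^{q^2}=ay$. This equation is equivalent to $(ay^{q+1})^q=ay^{q+1}$, so the radical is $L$.

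Define matrices indexed by $F$ as follows:
\begin{gather*}
\Pi=\tfrac1q\bigl([y-y'\in L]\bigr),\qquad W_c=\bigl(\psi(ac\mu(y,y'))\bigr),\\
D_c=\operatorname{diag}\bigl(\psi(ac\theta(y))\bigr).
\end{gather*}
Then $\Pi$ is an orthogonal projection, $W_c$ is Hermitian and $D_c$ is unitary. We have $\psi(ac\mu(y,y'))=1$ when $y-y'\in L$. So by \eqref{entries}, the blocks of $A_c$ and $B_c$ are
\begin{equation}\label{blocks}
\frac u{q^n}\bigl(D_cW_cD_c^{-1}-I\bigr)\qquad\text{and}\qquad uD_c\Pi D_c^{-1}-\frac uqI .
\end{equation}
The $(y,y')$-entry of $W_c^2$ is $\sum_t\psi(ac\mu(y-y',t))=q^n[y-y'\in L]$. Hence $W_c^2=(qw)^2\Pi$. So $D_cW_cD_c^{-1}$ has eigenvalues $\pm qw$ on the image $U_c$ of $D_c\Pi$, and it vanishes on $U_c^\perp$.

We claim that $U_c\perp U_{c'}$ for distinct $c,c'\in S$. Let $t\ne t'$ lie in the same coset of $L$. Then $a=e/(t-t')^{q+1}$ with $e\in E^*$, so $\Tr(a\theta(t))\ne\Tr(a\theta(t'))$ by admissibility. Thus $t\mapsto\Tr(a\theta(t))$ maps each coset of $L$ bijectively onto $E$. It follows that $\psi(a(c'-c)\theta(t))$ sums to zero over each coset. This says that $\Pi D_c^{-1}D_{c'}\Pi=0$, which is the claim.

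Now sum \eqref{blocks} over $c\in S$. On each $U_c$, the graph $R_2$ has eigenvalues $\pm uqw/q^n-\kappa=\pm u/w-\kappa$, and $R_2\cup R_3$ acts as the scalar $u-\kappa w^2$. On the orthogonal complement of $\bigoplus_cU_c$ they act as $-\kappa$ and $-\kappa w^2$. Lemma~\ref{type} gives the first assertion.

Cases (a) and (b) follow from Lemma~\ref{adm}, and (c) from the choice $\theta=0$. In case (a), the choice $\theta(y)=y^{q+1}$ gives $\lambda(y,y')=(y-y')^{q+1}$, so the relations are invariant under all translations. \qed

\begin{remark}
{\rm We claim no novelty for $k=l=1$. In that case $R_2$ is a Kasami graph \cite[\S11.2]{BCN} when $q$ is even and $\theta(y)=y^{q+1}$. It is the Brouwer--Pasechnik graph \cite{BP} when $n=3$ and $\theta=0$. The shears $(x,y)\mapsto(x+c\theta(y),y)$ defined by an ovoid appear in \cite{DKX}, where they produce clique spreads inside the distance-three graph of one Brouwer--Pasechnik graph. Here they are applied to whole copies of that graph, whose union is the relation $R_2$.}
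\end{remark}

\begin{remark}\label{odd}
{\rm With $n=3$ and $l=q-1$, Theorem~\ref{gen} realizes the hyperbolic parameters of Theorem~\ref{quad} for every odd $q$ in case (b). No translation scheme can do this. Indeed, the entries of the second eigenmatrix of a translation scheme are algebraic integers. For type $(u,w,\kappa,\ep)$ one of these entries is $\ep(u-\kappa w(w+1))/2$ (see the appendix), which is not an integer when $u$ is odd.}
\end{remark}

\section{Concluding Remarks}
Theorem~\ref{range} settles the range of the construction in \cite{FM}. In characteristic two, the two primitive schemes of \cite{FM} behave in opposite ways. The scheme on $\F_{q^6}$ has a cyclotomic analogue of order $(q^n-1)/(q-1)$ on $\F_{q^{2n}}$ whenever $3\mid n$, by Theorem~\ref{quad}. The scheme on $\F_{q^9}$ has no analogue containing the relation $R(T)$ for any $n>3$, by Corollary~\ref{unique}.

Three questions remain open. First, we have proved Theorem~\ref{three} and Corollary~\ref{unique} only for even $q$, because the proof starts from the congruence $T^m\equiv T\pmod 2$. For odd $q$, our nonexistence result covers only the partition $T_1,T_2,T_3$. Second, we do not know whether a scheme of type $(q^3,q,q-1,-1)$ exists for odd $q$; by Remark~\ref{odd} it could not be a translation scheme. Third, for odd $q$ and $l\ge2$, Theorem~\ref{gen} needs an admissible map, and we know such maps only from ovoids of $Q^+(7,q)$.

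\section*{Appendix: Parameters of the schemes}
Consider a scheme of type $(u,w,\kappa,\ep)$, and write
\[
w_\pm=\tfrac12w(w\pm1),\qquad h=u+\ep-\kappa w^2 .
\]
Since $R_2$ and $R_2\cup R_3$ have trace zero, the eigenspaces $V_1$ and $V_\pm$ have dimensions $h(u-\ep)$ and $\kappa w_\pm(u-\ep)$. The orthogonality relations then give the second eigenmatrix, with rows $R_0,\dots,R_3$ and columns $V_0,V_1,V_+,V_-$:
\[
\begin{pmatrix}
1&h(u-\ep)&\kappa w_+(u-\ep)&\kappa w_-(u-\ep)\\
1&\ep\kappa w^2-1&-\ep\kappa w_+&-\ep\kappa w_-\\
1&-\ep h&\ep\bigl(\tfrac12u(1+w)-\kappa w_+\bigr)&\ep\bigl(\tfrac12u(1-w)-\kappa w_-\bigr)\\
1&-\ep h&\ep\bigl(\tfrac12u-\kappa w_+\bigr)&\ep\bigl(\tfrac12u-\kappa w_-\bigr)
\end{pmatrix}.
\]
For $\ep=\pm1$ and the values of $u,w,\kappa$ in Theorem~\ref{quad}, this is the first eigenmatrix of the dual scheme described there.

The smallest example of Theorem~\ref{gen} with $q$ odd and $l>1$ has $q=n=3$, $k=1$ and $l=2$. It has $729$ points and valencies $260$, $52$, $416$. The graph $R_2$ has spectrum $52^1,\ 7^{312},\ (-2)^{260},\ (-11)^{156}$.

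\end{document}
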